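\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\chr}{char}
\newcommand{\E}{\mathrm{E}_{10}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}

\title[The Enriques surface of minimal entropy via $1$-forms]{The Enriques surface of minimal entropy\\ via two differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

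\begin{document}

\begin{abstract}
Martin, Mezzedimi and Veniani showed that an Enriques surface with an automorphism whose dynamical degree is Lehmer's number exists only in characteristic $2$, where there is exactly one. We give a simpler proof. A count of eigenvalues produces two $1$-forms on a rational surface of McMullen, and these forms yield both existence and uniqueness. The proof needs no resolution of an explicit equation, no class field theory and no determination of an automorphism group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dynamical degrees and Lehmer's number}
Let $k$ be an algebraically closed field and $\sigma$ an automorphism of a smooth projective surface $X$ over $k$. Its \emph{dynamical degree} is the largest real eigenvalue of $\sigma^*$ on $\Num(X)$, and its \emph{entropy} $h(\sigma)$ is the logarithm of this number. McMullen \cite{McM} showed that a positive entropy is at least $\log\lambda_{10}$, where Lehmer's number $\lambda_{10}\approx 1.176$ is the largest real root of the irreducible polynomial
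\[
P(x)=x^{10}+x^9-x^7-x^6-x^5-x^4-x^3+x+1 .
\]
The bound is attained on rational surfaces, including one in characteristic $2$ \cite[\S 11]{McM}. Oguiso \cite{Og} proved that it is not attained on complex Enriques surfaces. He used the factorization into irreducible polynomials
\begin{equation}\label{eq:mod2}
P\equiv P_1P_2 \pmod 2,\qquad P_1=x^5+x^3+x^2+x+1,\quad P_2=x^5P_1(1/x),
\end{equation}
which is also our starting point. Note that each root of $P$ in characteristic $2$ generates the group $\FF_{32}^\times$ of order $31$.

\subsection{Results}
We give new proofs of the two main theorems of Martin, Mezzedimi and Veniani \cite[Theorems 1.1 and 1.2]{MMV}, in Sections \ref{sec:existence} and \ref{sec:uniqueness} respectively.

\begin{theorem}\label{thm:existence}
If $\chr(k)=2$, there is an Enriques surface $X^\dagger$ over $k$ with an automorphism of dynamical degree $\lambda_{10}$. The surface $X_0$ and its birational transformation $\sigma_0$ written down in \cite[Theorem 2.1]{MMV} are a birational model of such a pair.
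\end{theorem}

\begin{theorem}\label{thm:uniqueness}
Let $X$ be an Enriques surface over $k$ with an automorphism of dynamical degree $\lambda_{10}$. Then $k$ has characteristic $2$ and $X$ is isomorphic to $X^\dagger$.
\end{theorem}

There are three complements in \cite[Theorem 1.4]{MMV}. Remark \ref{rmk:F2} recovers the first, that $X^\dagger$ is defined over $\FF_2$. The second describes $\Aut(X^\dagger)$, and Remark \ref{rmk:aut} shows that this group is larger than stated there. We do not reprove the third, which counts conjugacy classes.

\subsection{Strategy of proof}
The outline is due to \cite{MMV}. One constructs $X^\dagger$ as an inseparable double cover of McMullen's rational surface $S$. Conversely, one identifies the canonical cover of $X$ with a contraction of $S$, and looks for invariant lines in a two-dimensional space of vector fields. We carry out these steps differently.

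The surface $S$ has a cuspidal anticanonical curve $E$ and an automorphism $\tau$, which acts on $E$ with a multiplier $\alpha$ of order $31$. The eigenvalues of $\tau$ on $H^1(S,\cO_S(nE))$ can be read off from $E$. For two eigenvectors, the square of the eigenvalue is missing from the target of Frobenius. This gives locally exact $1$-forms $\eta_1,\eta_2$ with eigenvalues $\alpha^{10},\alpha^{22}$, which trivialize the cotangent bundle of $S\setminus E$. One Chern number shows that the double cover attached to $\eta_2$ is birational to an Enriques surface. This replaces both the resolution of eleven singular points and the computation of derivations in \cite{MMV}.

For uniqueness, one argument excludes K3 covers in all characteristics, without canonical lifts, period computations or Oguiso's theorem. The uniqueness of $S$ comes from Witt's extension theorem over $\FF_2$, in place of class field theory and the ATLAS. The uniqueness of $X$ then comes from composing two homotheties of an affine line, in place of computing $\Aut(S)$ and $\Aut(X)$. Like \cite{MMV}, we use a theorem of Esnault and Srinivas \cite{ES} and the description of normal canonical covers by Schr\"oer and Matsumoto \cite{Sch,Mat}.

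\subsection{Further questions}
By Remark \ref{rmk:aut}, the automorphisms of $S$ that descend to $X^\dagger$ form a subgroup of index at most $32$.

\begin{question}
Is it a proper subgroup?
\end{question}

\section{Existence}\label{sec:existence}

In this section $\chr(k)=2$. Let $e_0,\dots,e_{10}$ be the standard basis of $\ZZ^{1,10}$, and let $\E$ be the orthogonal complement of $3e_0-e_1-\dots-e_{10}$. It is the even unimodular lattice of signature $(1,9)$. Its Weyl group $W$ is generated by the permutations of $e_1,\dots,e_{10}$ and the reflection in $e_0-e_1-e_2-e_3$. The space $V=\E/2\E$ carries the quadratic form $q(v)=v^2/2 \bmod 2$. We use two classical facts: the map $W\to \mathrm{O}(V,q)$ is surjective (see \cite{All}), and a Coxeter element of $W$ has characteristic polynomial $P$ on $\E$ (see \cite{McM}).

Call a homomorphism $\varphi\colon \E\to (k,+)$ \emph{special} if its image is a one-dimensional $\FF_{32}$-subspace of $k$ and $q$ vanishes on its kernel.

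\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item Let $\gamma$ be an isometry of $\E$ with characteristic polynomial $P$. If $\varphi\colon\E\to k$ is nonzero and $\varphi\circ\gamma=\beta\varphi$ with $\beta\in k$, then $P(\beta)=0$ and $\varphi$ is special.
\item Any two special homomorphisms agree up to $W$ and a scalar.
\end{enumerate}
\end{lemma}

\begin{proof}
We regard $\varphi$ as a map on $V$.

(1) By \eqref{eq:mod2}, $V=V_1\oplus V_2$ with $V_i=\Ker P_i(\gamma)$, and the powers of $\gamma$ permute the $31$ nonzero vectors of $V_i$ transitively. A quadratic form in five variables over $\FF_2$ has a nontrivial zero, so $q$ vanishes on $V_i$. Clearly $P(\beta)=0$, say $P_1(\beta)=0\neq P_2(\beta)$. Then $\varphi(V_2)=0$, and $\varphi(V_1)$ is a nonzero vector space over $\FF_2[\beta]=\FF_{32}$. So the image has $32$ elements and the kernel is $V_2$.

(2) Scale $\varphi$ so that its image is $\FF_{32}$. In a fixed $\FF_2$-basis of $\FF_{32}$, the coordinates of $\varphi$ are the scalar products with five vectors, which form a basis of $(\Ker\varphi)^\perp=\Ker\varphi$. By Witt's theorem, $\mathrm O(V,q)$ is transitive on independent $5$-tuples on whose span $q$ vanishes. Hence so is $W$.
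\end{proof}

Let $S$ be a smooth projective rational surface with $K_S^2=-1$ such that $|{-K_S}|$ contains an integral cuspidal curve $E$. Then $K_S^\perp\cong\E$, and restriction to $E$ defines the \emph{period}
\[
\varphi_S\colon K_S^\perp\longrightarrow\Pic^0(E)\cong k
\]
up to a scalar. A \emph{marking} is an isometry $\ZZ^{1,10}\to\Pic(S)$ that comes from presenting $S$ as the blow-up of $\PP^2$ in ten distinct points. The next lemma goes back to Nagata and Harbourne; see \cite{Har,McM}.

\begin{lemma}\label{lem:torelli}
\begin{enumerate}
\item A marked surface $S$ is determined by its period, and every special homomorphism is a period.
\item If $\varphi_S$ is special, then $S$ has a marking, and the composite of a marking with an element of $W$ is a marking.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The ten points are smooth points of the image of $E$, a cuspidal cubic. In suitable coordinates the cubic is $y^2z=x^3$ and the points are $(t_i:1:t_i^3)$. The parameters of three collinear points of the cubic add up to zero, so $t_i=\varphi_S(e_0-3e_i)$. A common scaling of the $t_i$ is induced by a projectivity, which proves the first claim.

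If $\varphi$ is special, the numbers $t_i=\varphi(e_0-3e_i)$ are distinct because $q(e_i-e_j)=1$. The corresponding blow-up has period $\varphi$, since the vectors $e_0-3e_i$ span $V$.

(2) A smooth rational curve $C\subset S$ has $C^2=-2+C.E$. If $C.E=0$, then $\varphi_S(C)=0$ and $q(C)=1$, which is excluded. So $C^2\geq-1$ for all such curves. It follows that $S$ is the blow-up of $\PP^2$ in ten distinct points, and that in any such presentation no three points are collinear. The generators of $W$ are then realized by reordering the points and by a quadratic transformation.
\end{proof}

We call $(S,\tau)$ a \emph{Lehmer pair} if $\varphi_S\neq0$ and $\tau\in\Aut(S)$ has characteristic polynomial $P$ on $K_S^\perp$. Since $E^2=-1$, we have $h^0(\cO_S(nE))=1$ for all $n\geq0$. In particular $\tau$ preserves $E$, and $U=S\setminus E$ has only constant regular functions. As $P(1)\neq0$, every $\tau$-invariant class is a multiple of $E$, so
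\begin{equation}\label{eq:invariant}
\text{every $\tau$-invariant effective divisor on $S$ is a multiple of $E$.}
\end{equation}

The conormal bundle $\cO_E(-E)$ has degree $1$. Up to scalars it has one nonzero section $\nu$, which vanishes at a single smooth point $p_0$. This point is fixed by $\tau$. Choose a coordinate $t$ on the normalization of $E$ with $t=0$ at $p_0$ and $t=\infty$ at the cusp. Then
\[
\tau^*t=\alpha t\qquad\text{and}\qquad\varphi_S\circ\tau^*=\alpha^{-1}\varphi_S
\]
for some $\alpha\in k^\times$. By Lemma \ref{lem:lattice}, $\alpha$ has order $31$ and $\varphi_S$ is special.

\begin{proposition}\label{prop:S}
Lehmer pairs exist, and their underlying surfaces are all isomorphic.
\end{proposition}

\begin{proof}
The construction is McMullen's \cite{McM}. Let $\gamma$ be a Coxeter element and $\varphi$ an eigenvector of $\gamma$ in $\operatorname{Hom}(\E,k)$. Then $\varphi$ is special, so it is the period of a surface $S$ with a marking $m$. The markings $m$ and $m\circ\gamma$ have proportional periods, so $\gamma$ is induced by an automorphism of $S$. The second claim follows from Lemmas \ref{lem:lattice}(2) and \ref{lem:torelli}.
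\end{proof}

Fix a Lehmer pair. An eigenvector of $\tau^*$ has \emph{weight} $m\in\ZZ/31\ZZ$ if its eigenvalue is $\alpha^m$. For $n\geq 0$, define a subsheaf $\cB_n\subset\Omega^1_S(2nE)$ by the exact sequence
\begin{equation}\label{eq:B}
0\longrightarrow\cO_S(nE)\xrightarrow{\ a\mapsto a^2\ }\cO_S(2nE)\xrightarrow{\ d\ }\cB_n\longrightarrow0 .
\end{equation}
With $\cO_S$ acting through the Frobenius $F$, it is the vector bundle $(F_*\cO_S/\cO_S)(nE)$. The following proposition is the main step.

\begin{proposition}\label{prop:forms}
The space $H^0(\cB_0)$ is zero, $H^0(\cB_1)$ is spanned by a form $\eta_1$ of weight $10$, and $H^0(\cB_2)$ contains a form $\eta_2$ of weight $22$. These two forms trivialize $\Omega_U^1$. In particular, they are a basis of $H^0(U,\Omega^1_U)$.
\end{proposition}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $S$ at the cusp. The space $\mathfrak m/\mathfrak m^2$ has the basis $x=t^{-2}$, $y=t^{-3}$, and the fibre of $\cO_S(-E)$ at the cusp is the line spanned by $y^2$ in $\mathfrak m^2/\mathfrak m^3$. Since $\nu$ does not vanish there, $\nu$ has weight $-6$.

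The sheaf $\omega_E$ is generated by $dt$. So for $n\geq1$ the space $H^0(\omega_E(-nE))$ has the basis $\nu^nt^{-j}dt$ with $0\leq j\leq n$, $j\neq1$. Its Serre dual $H^1(\cO_E(nE))$ therefore has the weights $6n+j-1$:
\[
\begin{array}{c|c|c|c|c}
n&1&2&3&4\\ \hline
\text{weights}&5&11,\ 13&17,\ 19,\ 20&23,\ 25,\ 26,\ 27
\end{array}
\]
For $n\geq1$ the groups $H^0(\cO_E(nE))$ and $H^2(\cO_S((n-1)E))$ vanish, so we have exact sequences
\[
0\to H^1(\cO_S((n-1)E))\to H^1(\cO_S(nE))\to H^1(\cO_E(nE))\to0 .
\]
As $H^1(\cO_S)=0$, the weights of $H^1(\cO_S(nE))$ are those in the first $n$ columns.

By \eqref{eq:B}, $H^0(\cB_n)$ is identified with the kernel of
\[
F\colon H^1(\cO_S(nE))\longrightarrow H^1(\cO_S(2nE)).
\]
Squaring doubles weights. Thus $F$ maps a class of weight $m$ to zero or to a class of weight $2m$, and in the first case the class corresponds to a form of weight $2m$. \emph{Neither $10$ nor $22$ occurs in the table.} So $F$ kills the class of weight $5$ for $n=1$ and the class of weight $11$ for $n=2$. This proves the first sentence.

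If $\eta_1\wedge\eta_2=0$, then $\eta_2/\eta_1$ is a rational function of weight $12$. By \eqref{eq:invariant} it has no poles on $U$, so it is constant and has weight $0$, a contradiction. Hence $\eta_1\wedge\eta_2$ is a nonzero eigenvector, and by \eqref{eq:invariant} it has no zeros on $U$.
\end{proof}

For $n=1,2$, write $\eta_n=d\theta_n$ with $\theta_n\in k(S)$. Let $\rho\colon Z_n\to S$ be the normalization of $S$ in $k(S)(\sqrt{\theta_n})$. This field depends only on the line $k\eta_n$, so $\tau$ lifts uniquely to $Z_n$.

\begin{proposition}\label{prop:covers}
The surface $Z_2$ is birational to an Enriques surface $X^\dagger$, on which $\tau$ induces an automorphism of dynamical degree $\lambda_{10}$. The surface $Z_1$ is not birational to an Enriques surface.
\end{proposition}

\begin{proof}
Locally $\eta_n=u^{-2n}da$, where $u$ is an equation of $E$ and $a$ is regular. We claim that $da$ has isolated zeros. It has none on $U$, so suppose that it vanishes along $E$. Then $a|_E$ is a square, so $a=b^2+uc$ in the local ring of $S$ at the generic point of $E$. From $da\equiv c\,du \pmod u$ we get $u\mid c$. So $\eta_n$ is a section of the vector bundle $\cB_{n-1}$ outside a finite set, hence everywhere. This contradicts Proposition \ref{prop:forms}.

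The hypersurface $w^2=a$ therefore has isolated singularities. So it is normal, and is a chart of $Z_n$. On overlaps, the functions $w/u^n$ differ by sections of $\cO_S(nE)$. Hence $\rho$ is a flat double cover with $\rho_*\cO_{Z_n}/\cO_S\cong\cO_S(-nE)$. Duality and Riemann--Roch give
\[
\omega_{Z_n}\cong\rho^*\cO_S((n-1)E),\qquad\chi(\cO_{Z_n})=2-\tfrac12n(n-1).
\]
Let $\widetilde Z_n$ be the minimal resolution. For $n=1$ the dualizing sheaf is trivial. Either all singularities are rational double points and $\chi(\cO_{\widetilde Z_1})=2$, or $-K_{\widetilde Z_1}$ is effective and nonzero. In neither case is $Z_1$ birational to an Enriques surface.

For $n=2$, the zero scheme of the section $\eta_2$ of $\Omega_S^1(4E)$ has length
\[
c_2(\Omega^1_S(4E))=c_2(S)+4K_S.E+16E^2=13+4-16=1 .
\]
So $Z_2$ has a single singular point, with equation $w^2=xy+(\text{higher order terms})$. This is a rational double point. Hence $\chi(\cO_{\widetilde Z_2})=1$, and $K_{\widetilde Z_2}$ is the pullback of $E$. The square of a section of $mK_{\widetilde Z_2}$ lies in $H^0(\cO_S(2mE))=k$, so all plurigenera equal $1$. The minimal model $X^\dagger$ thus has Kodaira dimension $0$ and $\chi(\cO)=1$. By the Bombieri--Mumford classification \cite{BM}, it is an Enriques surface.

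Finally, $\tau$ acts on $\widetilde Z_2$ and on $X^\dagger$. Pulling back classes from $S$ shows that $\lambda_{10}$ is an eigenvalue on $\Num(\widetilde Z_2)$. The curves contracted by $\widetilde Z_2\to X^\dagger$ are permuted, so $\lambda_{10}$ is an eigenvalue on $\Num(X^\dagger)$. This lattice has rank $10$, so the characteristic polynomial is $P$.
\end{proof}

This proves the first assertion of Theorem \ref{thm:existence}. The second is not used later. To prove it, let $\zeta\in k$ satisfy $\zeta^5+\zeta^2+1=0$ and put
\begin{align*}
f&=\bigl(x(y+\zeta^{29}z),\ (y+\zeta^6x)z,\ xz\bigr),\\
g&=x^2y+\zeta^2x^2z+\zeta^{19}xy^2+\zeta^{13}xz^2+\zeta^7y^2z+\zeta^{30}yz^2 .
\end{align*}
Expanding gives $g\circ f=\zeta^{12}xyz\,g$. This is McMullen's example \cite[Theorem 11.1]{McM}, in the coordinates of \cite{MMV}: the map $f$ lifts to an automorphism $\tau$ of dynamical degree $\lambda_{10}$ of the blow-up $S$ of ten distinct smooth points of the cuspidal cubic $g=0$. The points being distinct, $\varphi_S\neq0$ and $(S,\tau)$ is a Lehmer pair.

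\begin{corollary}
Let $X_0=\{w^2=s(x,y,z)\}\subset\PP(1,1,1,6)$, where $s$ is not a square. Let $\sigma_0$ be a birational transformation of $X_0$ of the form $(f:\zeta^{16}(xyz)^2w+r(x,y,z))$. Then $(X_0,\sigma_0)$ is birational to $Z_2$ with the lift of $\tau$.
\end{corollary}

\begin{proof}
In the chart $z=1$, the map $f$ has Jacobian $y/x^2$ and multiplies $g$ by $\zeta^{12}y/x^2$. So it multiplies $dx\wedge dy/g$ by $\zeta^{-12}$. The residue of this form on $E$ is a multiple of $dt$, hence $\alpha=\zeta^{-12}$.

Since $\sigma_0$ preserves $X_0$, we have $s\circ f=\zeta^{32}(xyz)^4s+r^2$. So $d(s/g^4)$ is an eigenvector with eigenvalue $\zeta^{32-48}=\alpha^{22}$. It is regular on $U$ by \eqref{eq:invariant}, and is therefore a multiple of $\eta_2$. Thus $k(X_0)=k(Z_2)$, and $\sigma_0$ is the unique lift of $\tau$.
\end{proof}

The pair of \cite[Theorem 2.1]{MMV} has this shape, which completes the proof of Theorem \ref{thm:existence}. The coefficients of $s$ and $r$ listed there enter only through the premise of the statement, namely that $\sigma_0$ maps $X_0$ to itself.

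\section{Uniqueness}\label{sec:uniqueness}

Now $k$ has any characteristic. Let $X$ be an Enriques surface, so that $\Num(X)\cong\E$, and let $\pi\colon Y\to X$ be its canonical cover. We recall its properties from \cite{BM} and \cite[Chapter 1]{CDL}. The map $\pi$ is a torsor under a group scheme of order $2$, and automorphisms of $X$ lift to $Y$. The surface $Y$ is integral and Gorenstein, with $\omega_Y\cong\cO_Y$ and $H^1(\cO_Y)=0$. If $\pi$ is \'etale, $Y$ is a K3 surface. Otherwise $\chr(k)=2$, and the action is given by a vector field $D$ on $Y$ with $D^2=\varepsilon D$, where $\varepsilon\in\{0,1\}$.

If $Y$ is normal, with minimal resolution $S$, then by \cite[Theorems 1.1 and 1.4, \S 3.1]{Mat} one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ has at most rational double points, and $S$ is a K3 surface.
\item[(b)] $\pi$ is inseparable, $S$ is rational, and the exceptional locus of $S\to Y$ is one cuspidal curve $E$ of arithmetic genus $1$ with $E^2=-1$.
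\end{enumerate}

We first prove a descent statement; compare \cite[Lemma 6.6]{EHS}.

\begin{lemma}\label{lem:descent}
If $\pi$ is inseparable, then $\pi^*\colon\Pic(X)\to\Pic(Y)$ is surjective.
\end{lemma}

\begin{proof}
Let $M$ be a line bundle on $Y$. The obstruction to finding an operator $\nabla$ on $M$ with $\nabla(am)=D(a)m+a\nabla(m)$ lies in $H^1(\cO_Y)=0$. The operator $\nabla^2-\varepsilon\nabla$ is $\cO_Y$-linear, hence a constant. Adding $c\in k$ to $\nabla$ changes this constant by $c^2-\varepsilon c$, so we can make it zero. Then $\nabla$ lifts the action of the group scheme to $M$, and $M$ descends along the torsor $\pi$.
\end{proof}

The next proposition will exclude case (a). Its first half adapts the idea of \cite{Og}.

\begin{proposition}\label{prop:K3}
Let $\tau$ be an automorphism of a K3 surface $S$. Then $\Pic(S)$ has no primitive $\tau$-stable sublattice $L\cong\E(2)$ on which $\tau^*$ has characteristic polynomial $P$.
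\end{proposition}

\begin{proof}
Suppose that $L$ exists. If $\chr(k)\neq2$, let $R=\ZZ_2$ and $H=H^2_{\text{\'et}}(S,\ZZ_2(1))$. If $\chr(k)=2$, let $R$ be the ring of Witt vectors of $k$ and $H=H^2_{\mathrm{cris}}(S/R)$. In both cases $H$ is a unimodular $R$-lattice of rank $22$. The map $\Pic(S)/2\Pic(S)\to H/2H$ is injective, by the Kummer sequence or by \cite[Proposition 1.4]{Del} (see also \cite[\S 10]{GK}). As $L$ is primitive,
\begin{equation}\label{eq:inj}
L/2L\longrightarrow H/2H\quad\text{is injective.}
\end{equation}

By the Lefschetz formula for the powers of $\tau$, the characteristic polynomial of $\tau^*$ on $H$ is rational and agrees with the one on $\ell$-adic cohomology. There $\tau^*$ has finite order on every stable subspace orthogonal to an ample class \cite[Corollary 1.2]{ES}, in particular on $\Pic(S)^\perp$. It also has finite order on the negative definite lattice $L^\perp\subset\Pic(S)$. So the characteristic polynomial is $PC$, where $C$ has degree $12$ and is a product of cyclotomic polynomials.

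Since $12<30$, the roots of $C$ have order prime to $31$. Hence $P$ and $C$ are coprime modulo $2$, and $H$ is the orthogonal direct sum of $H_P=\Ker P(\tau^*)$ and $\Ker C(\tau^*)$. So $H_P$ is unimodular of rank $10$. It contains $L_R=L\otimes R$, which has the same rank and whose form is divisible by $2$. Therefore
\[
N=\Ker(L_R/2L_R\longrightarrow H_P/2H_P)\neq0 .
\]
If $\chr(k)\neq2$, this contradicts \eqref{eq:inj}.

Let $\chr(k)=2$. The crystalline Frobenius $F$ multiplies divisor classes by $2$. So $\Phi=F/2$ acts on $H_P[1/2]=L\otimes R[1/2]$ through the Frobenius automorphism of $R$. We claim that $\Phi(H_P)=H_P$.

Lifting \eqref{eq:mod2} to $\ZZ_2[x]$ by Hensel's lemma gives an $F$-stable decomposition $H_P=H_1\oplus H_2$. Inversion exchanges the roots of $P_1$ and $P_2$, so $H_1$ and $H_2$ are isotropic and dual to each other. On $H/2H=H^2_{\mathrm{dR}}(S)$ the map $F$ factors through $H^2(\cO_S)$, so it has rank at most one. It therefore vanishes modulo $2$ on one of the two summands, say $\Phi(H_1)\subset H_1$. Now $\Phi$ maps $H_1\cap L_R$ onto itself, and this submodule has finite colength in $H_1$. Comparing colengths gives $\Phi(H_1)=H_1$. By duality $\Phi(H_2)=H_2$, which proves the claim.

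Thus the subspace $N$ of $(L/2L)\otimes k$ is stable under Frobenius, so it is defined over $\FF_2$. This again contradicts \eqref{eq:inj}.
\end{proof}

\begin{proposition}\label{prop:reduction}
Suppose that $\sigma\in\Aut(X)$ has dynamical degree $\lambda_{10}$. Then $\chr(k)=2$, and there is a Lehmer pair $(S,\tau)$ such that
\[
k(X)=\{a\in k(S)\mid da\wedge\eta_2=0\}.
\]
\end{proposition}

\begin{proof}
The characteristic polynomial of $\sigma^*$ on $\Num(X)$ is $P$. As $P(1)\neq0$, no nonzero effective divisor is $\sigma$-invariant. The image in $X$ of the singular locus of $Y$ is invariant, hence finite, so $Y$ is normal. Let $\tau$ be a lift of $\sigma$ to the minimal resolution $S$, and let $L\cong\E(2)$ be the image of $\Pic(X)$ in $\Pic(S)$.

Suppose that we are in case (a), and let $M\in\Pic(S)$ have a positive multiple in $L$. If $\pi$ is \'etale, $M$ is invariant under the covering involution, so it descends to $X$. If $\pi$ is inseparable, $M$ has degree zero on the exceptional curves. It then descends to $Y$, whose singularities are rational, and to $X$ by Lemma \ref{lem:descent}. So $L$ is primitive, contrary to Proposition \ref{prop:K3}.

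We are therefore in case (b). In particular $\chr(k)=2$, and $K_S=-E$ by adjunction. Let $M\in\Ker\varphi_S$. Since $H^1(\cO_E(-nE))=0$ for $n\geq1$, a trivialization of $M|_E$ extends to the formal neighbourhood of $E$. So $M$ descends to $Y$ by the theorem on formal functions, and $M\in L$ by Lemma \ref{lem:descent}. As $K_S^\perp$ is unimodular and its sublattice $L$ is not, $\varphi_S\neq0$. Hence $(S,\tau)$ is a Lehmer pair.

Contracting $D$ with a nowhere vanishing $2$-form on $U\subset Y$ gives a nonzero form $\eta\in H^0(U,\Omega_U^1)$ with
\[
k(X)=\Ker D=\{a\in k(S)\mid da\wedge\eta=0\}.
\]
This field is $\tau$-stable and has degree $2$ over the field of squares $k(S)^2$, so $\tau^*\eta\wedge\eta=0$. By Proposition \ref{prop:forms}, $\eta$ is an eigenvector, hence a multiple of $\eta_n$ with $n=1$ or $2$. Then $k(X)=k(S)^2(\theta_n)=k(Z_n)^2$. So $Z_n$ is birational to a Frobenius twist of $X$, which is an Enriques surface. Proposition \ref{prop:covers} gives $n=2$.
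\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniqueness}]
We have just seen that $\chr(k)=2$. Apply Proposition \ref{prop:reduction} to $X$ and to $X^\dagger$. By Proposition \ref{prop:S}, we obtain Lehmer pairs $(S,\tau)$ and $(S,\tau')$ on the same surface. Let $\eta_2$ and $\eta_2'$ be the forms that cut out the two function fields. It suffices to find $\psi\in\Aut(S)$ with $\psi^*\eta_2\in k\eta_2'$, because birational Enriques surfaces are isomorphic.

The line $k\eta_1=H^0(\cB_1)$ depends only on $S$. The other lines in $H^0(U,\Omega_U^1)$ form an affine line
\[
A=\{[\eta_2+c\eta_1]\mid c\in k\},
\]
on which $\Aut(S)$ acts by affine maps. Here $\tau^*$ is $c\mapsto\alpha^{-12}c$. So its powers are all the homotheties with centre $[\eta_2]$ and ratio in $\FF_{32}^\times$. The same holds for $\tau'$ and $[\eta_2']$.

If the two centres coincide, take $\psi=\mathrm{id}$. Otherwise rescale $c$ so that they are $0$ and $1$, and pick $c_0\in\FF_{32}\setminus\FF_2$. A power of $\tau'$ sends $0$ to $c_0$, and a power of $\tau$ sends $c_0$ to $1$. Their composite gives $\psi$.
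\end{proof}

In the two closing remarks, $k=\overline{\FF}_2$.

\begin{remark}\label{rmk:F2}
The surface $X^\dagger$ is defined over $\FF_2$. Take $b\in\FF_{32}\setminus\FF_2$, and blow up the ten points of $y^2z=x^3$ with parameters $b^{2^i}$ and $b^{2^i}+1$. Since $x^4+x^3+x^2+x+1$ is irreducible over $\FF_2$, the only relation among the $b^{2^i}$ in $\FF_{32}/\FF_2$ is that their sum vanishes. So the parameters span $\FF_{32}$, and a subset with sum zero has $r=0$, $4$, $5$ or $8$ elements. On a sum of $r$ distinct vectors $e_0-3e_i$, the form $q$ takes the value $r(r-9)/2$, which is even for these $r$. Hence the period is special, and we obtain models of $S$ and $A$ over $\FF_2$.

An automorphism of $S$ is determined by its action on $\Pic(S)$, so it is defined over $\FF_{32}$. In particular $[\eta_2]\in A(\FF_{32})$. If this point is not $\FF_2$-rational, then $\tau$ and its Galois conjugate have different centres, and their homotheties move $[\eta_2]$ to any point of $A(\FF_{32})$. So in any case the orbit of $[\eta_2]$ contains an $\FF_2$-point. The corresponding function field, and hence its minimal model, is defined over $\FF_2$.
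\end{remark}

\begin{remark}\label{rmk:aut}
Let $W(2)=\Ker(W\to\mathrm O(V,q))$. The last step of \cite{MMV} uses the assertion that $\Aut(S)$ and $\Aut(X^\dagger)$ both contain $W(2)$ with index $31$. This index is too small.

The isometries of $V$ that fix $\varphi_S$ are those acting trivially on $V/\Ker\varphi_S$. They correspond to alternating $5\times5$ matrices over $\FF_2$, so there are $2^{10}$ of them. By Lemma \ref{lem:torelli}, all their lifts to $W$ come from automorphisms of $S$. Taking $\tau$ into account, $[\Aut(S):W(2)]\geq2^{10}\cdot31$. The stabilizer of $[\eta_2]\in A(\FF_{32})$ has index at most $32$ in $\Aut(S)$, and it acts on $X^\dagger$. The lattices $K_S^\perp$ and $L$ are similar and span the same real space, so their Weyl groups have equal covolume in the same hyperbolic space. Hence the image of $\Aut(X^\dagger)$ in the Weyl group of $\Num(X^\dagger)$ has index at most $[W:W(2)]/(2^5\cdot31)$. The proofs above use no description of either group.
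\end{remark}

\end{document}
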